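\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\smallskip\textsc{Step #1.}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}

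\title[Infinitely many Yang--Mills--Higgs fields]{Infinitely many Yang--Mills--Higgs fields with free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the existence of infinitely many Yang--Mills--Higgs (YMH) fields on any compact Riemann surface with boundary, with a free boundary condition on the section and a Neumann condition on the connection. The fibre is an arbitrary closed Hamiltonian $G$-manifold, and no assumption is made on harmonic spheres or discs. For a moment map potential and a Lagrangian boundary off the vacuum, infinitely many homotopy classes contain a smooth minimizer, at every value of the coupling constant. For general potentials we give a criterion in terms of one function on the fibre. For irreducible Hermitian symmetric fibres with the boundary fixed at a point the criterion is sharp: either all but finitely many classes contain a minimizer, or only the trivial class does. In the gauged $O(3)$ model, the least energy in high degree detects the area and the perimeter of the surface.
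\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The Yang--Mills--Higgs (YMH) functional on a surface couples a connection to a section of a bundle with nonlinear fibre. It is the energy of the gauged sigma model, and it contains the Dirichlet energy of maps as a special case. Its main geometric applications concern symplectic fibres with a Hamiltonian action, where it underlies the theory of symplectic vortices \cite{CGS,Mundet}.

Let $\Sigma$ be a compact connected oriented Riemannian surface with $\partial\Sigma\neq\emptyset$. Let $G$ be a compact connected Lie group, with an invariant inner product on its Lie algebra $\g$. Suppose that $G$ acts by isometries on a closed connected manifold $F$, and denote by $X_\xi$ the vector field generated by $\xi\in\g$. Every principal $G$-bundle over $\Sigma$ is trivial. So a connection is a $\g$-valued $1$-form $A$, a section is a map $u\colon\Sigma\to F$, and $\nabla_Au=du+X_A(u)$. Given a smooth invariant function $V$ on $F$, the YMH functional is
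\[
\cL(A,u)=\int_\Sigma|\nabla_Au|^2+|F_A|^2+V(u).
\]
Fix a nonempty closed connected invariant submanifold $K\subset F$ and require $u(\partial\Sigma)\subset K$. The critical points of $\cL$ are called \emph{YMH fields}. They solve
\begin{equation}\label{eq:EL}
\nabla_A^*\nabla_Au+\tfrac12\nabla V(u)=0,\qquad D_A^*F_A+\ip{\nabla_Au}{X_\bullet(u)}=0
\end{equation}
in $\Sigma$, and on $\partial\Sigma$, with $\nu$ the outer normal,
\begin{equation}\label{eq:N}
u\in K,\qquad \nabla_Au(\nu)\perp T_uK,\qquad *F_A=0.
\end{equation}

This boundary value problem was posed by Ai, Song and Zhu \cite{ASZ}, after Song \cite{Song} had treated closed surfaces. They use the perturbation method of Sacks and Uhlenbeck \cite{SU} and show that the approximate solutions converge unless a harmonic sphere, or a harmonic disc with free boundary on $K$, splits off. This gives a YMH field in a prescribed homotopy class when such bubbles can be excluded. Otherwise the limit may be trivial. For the corresponding results on harmonic maps, see \cite{Fraser,CFP}.

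For Hamiltonian fibres, bubbles are always present: a holomorphic sphere passes through every point which is not fixed by $G$. If $V$ is the squared norm of a moment map and $K$ lies in its zero level, one can turn to the first order vortex equations, as in the work of Xu \cite{Xu} and Venugopalan \cite{Venu}. Outside this case we know of no general theorem that produces fields in nontrivial homotopy classes. We prove such a theorem here, and the holomorphic spheres are what makes the proof work.

From now on $(F,\omega)$ is symplectic, the action is Hamiltonian, and the metric is $\omega(\cdot,J\cdot)$ for an invariant compatible almost complex structure $J$. We assume that $K$ is isotropic, that is, $\omega|_K=0$. Invariant Lagrangians and fixed points are the main examples. A moment map is an equivariant map $\mu\colon F\to\g$ with $\nabla\ip{\mu}{\xi}=JX_\xi$. It takes a constant central value on $K$, and we normalize it by
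\[
\mu|_K=0 .
\]
Our results depend on the function
\[
W:=V-|\mu|^2,\qquad W_{\min}:=\min_FW .
\]

\begin{defn}
The \emph{charge} of $u$ is $Q(u)=\int_\Sigma u^*\omega$. A smooth pair $(A,u)$ with $u(\partial\Sigma)\subset K$ is a \emph{minimizer} if it minimizes $\cL$ among all such pairs of the same charge.
\end{defn}

The charge is invariant under homotopies and gauge transformations. So a minimizer has least energy in its homotopy class and solves \eqref{eq:EL}--\eqref{eq:N}. Our main result is the following.

\begin{mthm}\label{thm:A}
Suppose either that $V=v\circ\mu$ for an invariant function $v$ on $\g$, or that $(F,J)$ is a rationally connected projective manifold and $V$ is arbitrary. If
\begin{equation}\label{eq:crit}
\min_KW>W_{\min},
\end{equation}
then there is a sequence of minimizers $(A_k,u_k)$, smooth up to the boundary, with $Q(u_k)\to\infty$. In particular, infinitely many homotopy classes contain a YMH field. None of the $u_k$ is holomorphic with respect to $A_k$, but
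\[
\|\bar\partial_{A_k}u_k\|_{L^2}+\|{*F_{A_k}}+\mu(u_k)\|_{L^2}+\|W(u_k)-W_{\min}\|_{L^1}\to0 .
\]
\end{mthm}

The surface and its metric are arbitrary, and $G$ may be nonabelian. In the first case $J$ need not be integrable. Rationally connected manifolds include all Fano manifolds and all projective toric manifolds. For the usual potential, the criterion takes the following form.

\begin{mcor}\label{cor:B}
Let $G\neq\{1\}$ act effectively and let $K$ be Lagrangian. Let $\hat\mu$ be any moment map, and let $V=\lambda|\hat\mu|^2$ with $\lambda\geq0$. Then infinitely many homotopy classes contain a minimizer in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $K\not\subset\hat\mu^{-1}(0)$ and $\lambda$ is arbitrary;
\item $K\subset\hat\mu^{-1}(0)$ and $\lambda<1$.
\end{enumerate}
\end{mcor}

Case (a) with $\lambda=1$ gives infinitely many stable solutions of the self-dual model which are not vortices. Next we ask which classes occur.

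\begin{mthm}\label{thm:C}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $F$ is rationally connected and \eqref{eq:crit} holds, then the minimizers in Theorem~\ref{thm:A} can be chosen with $0<Q(u_{k+1})-Q(u_k)\leq C$.
\item Let $F$ be an irreducible Hermitian symmetric space of compact type, and let $K=\{y\}$ be a fixed point of $G$. If $W(y)>W_{\min}$, then all but finitely many homotopy classes contain a minimizer. If $W(y)=W_{\min}$, then only the trivial class does.
\item Let $(F,K)=(\mathbb{CP}^n,\mathbb{RP}^n)$, $n\geq2$, with the Fubini--Study metric. Let $V$ be constant on $K$, and let $\Sigma$ be a disc with any metric. If \eqref{eq:crit} holds, then all but finitely many homotopy classes contain a minimizer.
\end{enumerate}
\end{mthm}

Our last result describes the solutions in the gauged $O(3)$ sigma model.

\begin{mthm}\label{thm:D}
Let $G=S^1$ rotate the unit sphere $F=S^2$, so that $\mu$ is the height function. Let $K$ be the equator and $V=\lambda\mu^2$ with $0\leq\lambda<1$. Denote by $|\Sigma|$ the area of $\Sigma$, by $L$ the length of $\partial\Sigma$, and by $I(d)$ the infimum of $\cL$ over smooth pairs of charge $2\pi d$. Then
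\[
I(d)=4\pi d-(1-\lambda)|\Sigma|+\frac{(1-\lambda)L^2}{2\pi d}+o\Big(\frac1d\Big)\qquad\text{as }d\to\infty .
\]
Along any sequence of minimizers with $d\to\infty$, the measures $(4\pi d)^{-1}|\nabla_Au|^2\,d\mathrm{vol}$ converge weakly to normalized arclength on $\partial\Sigma$.
\end{mthm}

Let us explain the method. The Bogomolny identity writes $\cL$, up to a constant, as $2Q+\cX$ with an \emph{excess} $\cX\geq0$. The charge is not weakly continuous, but the excess is weakly lower semicontinuous. We therefore fix no homotopy class, and minimize $\cX$ under the bound $\cL\leq\Lambda$. Each $\Lambda$ gives a minimizer, and its excess is positive by \eqref{eq:crit}. The main point is that the excess tends to zero as $\Lambda\to\infty$. By covering a holomorphic sphere many times, a map can pass from one point of the sphere to another across a thin wall, at almost no cost in excess. Kirwan's Morse theory for $|\mu|^2$ shows that such walls lead from $K$ to every level of the moment map, up to conjugation.

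\begin{rmk}
The closest antecedents are the results of Soyeur \cite{Soyeur}, Qing \cite{Qing} and Kuwert \cite{Kuwert} on the Dirichlet problem for harmonic maps into $S^2$, where the classes with minimizers are governed by the holomorphic extensions of the boundary data, and those of Isobe and Marini \cite{IM} for Yang--Mills connections. Lowering the energy by attaching a bubble, as in the proof of Theorem~\ref{thm:C}, goes back to Brezis and Coron \cite{BC} and Jost \cite{Jost}; see \cite{MSS} for a recent use. The threshold $\lambda=1$ appears, for degree one and a linear fibre, in the work of Berlyand, Misiats and Rybalko \cite{BMR}. Our walls are an elementary substitute for the Runge theorems of Donaldson \cite{Donaldson} and Gournay \cite{Gournay}.
\end{rmk}

\begin{rmk}
When \eqref{eq:crit} fails there may be no nontrivial minimizers, by Theorem~\ref{thm:C}(b). We do not address unstable solutions in that case. Nor do we determine which classes contain minimizers for a general fibre.
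\end{rmk}

In Section~\ref{sec:excess} we minimize the excess and prove regularity. Section~\ref{sec:main} constructs pairs of small excess and proves Theorem~\ref{thm:A} and Corollary~\ref{cor:B}. Theorem~\ref{thm:C} is proved in Section~\ref{sec:bubble} and Theorem~\ref{thm:D} in Section~\ref{sec:asym}. Appendix~\ref{sec:known} states the main results that we quote.

\section{The excess functional}\label{sec:excess}

We embed $F$ isometrically and equivariantly in an orthogonal representation $\R^l$ of $G$ \cite{MS}, so that $\nabla_Au=du+Au$. Let $L^p_k$ be the Sobolev space with $k$ derivatives in $L^p$, and put
\[
\sC=\{(A,u):\ A\in L^2_1(T^*\Sigma\otimes\g),\ u\in L^2_1(\Sigma,F),\ u\in K\text{ a.e. on }\partial\Sigma\}.
\]
Gauge transformations of class $L^2_2$ act on $\sC$.

\subsection{The energy identity}
In an oriented orthonormal frame, write $\nabla_iu$ for the components of $\nabla_Au$ and set
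\[
\beta=\nabla_1u+J\nabla_2u,\qquad h=*F_A+\mu(u),\qquad U=W-W_{\min}\geq0 .
\]
The norm $|\beta|$ is a constant multiple of $|\bar\partial_Au|$, so it does not depend on the frame. The \emph{excess} is
\[
\cX(A,u)=\int_\Sigma|\beta|^2+|h|^2+U(u).
\]
The following is the identity of \cite{CGS,Mundet}, for a general potential.

\begin{lem}\label{lem:id}
For every $(A,u)\in\sC$,
\begin{equation}\label{eq:id}
\cL(A,u)=2Q(u)+\cX(A,u)+|\Sigma|W_{\min}.
\end{equation}
In particular, $Q$ is gauge invariant.
\end{lem}
\begin{proof}
We have $|\nabla_Au|^2=|\beta|^2+2\omega(\nabla_1u,\nabla_2u)$. Since $\omega(X_\xi,\cdot)=d\ip\mu\xi$ and $\omega(X_\xi,X_\eta)=\ip{\mu}{[\xi,\eta]}$,
\[
\omega(\nabla_1u,\nabla_2u)\,d\mathrm{vol}=u^*\omega-d\ip{\mu(u)}{A}+\ip{\mu(u)}{F_A}.
\]
The exact term integrates to zero, because $\mu(u)\in L^2_1$ has zero trace. Finally, $|F_A|^2+2\ip{\mu}{*F_A}+V=|h|^2+W$.
\end{proof}

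We also need the homotopy invariance of $Q$ for maps that are not yet known to be continuous.

\begin{lem}\label{lem:Q}
Let $Z(x,y)\in T_yF$ be a smooth vector field on $\Sigma\times F$ which is tangent to $K$ along $\partial\Sigma\times K$. Let $\Psi_t$ be its flow, and for $(A,u)\in\sC$ define $u_t$ by $\Psi_t(x,u(x))=(x,u_t(x))$. Then $Q(u_t)=Q(u)$.
\end{lem}
\begin{proof}
Regard $\omega$ as a form on $\Sigma\times F$. Then $\Psi_t^*\omega-\omega=d\gamma$ with $\gamma=\int_0^t\Psi_s^*(\iota_Z\omega)\,ds$. As $K$ is isotropic, $\gamma$ pulls back to zero on $\partial\Sigma\times K$. Local coordinates and a partition of unity give a finite decomposition $\gamma=df_0+\sum_jf_j\,dg_j$ with smooth functions, where all the $f_j$ vanish on $\partial\Sigma\times K$. Hence
\[
Q(u_t)-Q(u)=\sum_j\int_\Sigma d\big(f_j(x,u)\big)\wedge d\big(g_j(x,u)\big).
\]
Each integral vanishes, since $f_j(x,u)\in L^2_1$ has zero trace and $g_j(x,u)\in L^2_1$.
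\end{proof}

\subsection{Minimizing under an energy bound}
For $\Lambda\geq|\Sigma|\max V$, put
\[
m(\Lambda)=\inf\{\cX(A,u):(A,u)\in\sC,\ \cL(A,u)\leq\Lambda\}.
\]
Constant maps into $K$ are admissible with $A=0$, and $m$ is nonincreasing.

\begin{prop}\label{prop:min}
The infimum $m(\Lambda)$ is attained by a pair which is smooth up to the boundary. This pair is a minimizer.
\end{prop}
\begin{proof}
\step1 Take a minimizing sequence $(A_j,u_j)$. By Theorem~\ref{thm:gauge}(a) we may assume that $A_j\rightharpoonup A$ in $L^2_1$, hence $A_j\to A$ in $L^4$. Then $u_j$ is bounded in $L^2_1$, and we may assume that $u_j\to u$ weakly in $L^2_1$, a.e. in $\Sigma$ and a.e. on $\partial\Sigma$. So $(A,u)\in\sC$. Since $J(u_j)\to J(u)$ boundedly a.e., the quantities $\nabla_{A_j}u_j$, $F_{A_j}$, $\beta_j$ and $h_j$ converge weakly in $L^2$ to those of $(A,u)$. Hence $\cL(A,u)\leq\Lambda$ and $\cX(A,u)=m(\Lambda)$.

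A pair with the same charge and smaller energy would be admissible, and would have smaller excess by \eqref{eq:id}. So $(A,u)$ minimizes $\cL$ among all pairs in $\sC$ of its charge. This holds whether or not $\cL(A,u)=\Lambda$.

\step2 By Theorem~\ref{thm:gauge}(b) we may assume that $D_B^*(A-B)=0$ and $(A-B)(\nu)=0$ for a smooth connection $B$. After a further smooth gauge transformation, $B(\nu)=0$, and so $A(\nu)=0$.

Variations of $A$, and the variations of $u$ in Lemma~\ref{lem:Q}, preserve the charge. Thus
\begin{gather}
\int_\Sigma\ip{F_A}{D_A\alpha}+\ip{\nabla_Au}{\alpha u}=0,\label{eq:weakA}\\
\int_\Sigma\ip{du+Au}{d\psi+A\psi}+\tfrac12\ip{\nabla V(u)}{\psi}=0\label{eq:weaku}
\end{gather}
for every smooth $\g$-valued $1$-form $\alpha$ and every $\psi=\chi Z(u)$. Here $\chi$ is a smooth function, $Z$ is a vector field on $F$, and either $Z$ is tangent to $K$ or $\chi=0$ on $\partial\Sigma$. By bounded approximation we may take $\chi\in L^2_1\cap L^\infty$.

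Every $\psi\in L^2_1\cap L^\infty$ which is tangent to $F$ along $u$, and tangent to $K$ on $\partial\Sigma$, is a finite sum of such fields. To see this, extend the orthogonal projections onto $TK$ to a smooth family of linear maps $\Pi(y)\colon\R^l\to T_yF$. Write $\psi=\Pi(u)\psi+\psi'$, where $\psi'$ is tangent to $F$ and has zero trace, and expand $\psi$ and $\psi'$ in a basis of $\R^l$. So \eqref{eq:weaku} holds for all these $\psi$.

Since $A(\nu)=0$, the term $\ip{Au}{d\psi}$ can be integrated by parts without a boundary term. We find that $u$ is a weakly approximate harmonic map with free boundary on $K$, whose tension is bounded by
\[
C\big(1+|\nabla A|+|A||du|+|A|^2\big).
\]
This lies in $L^p$ for all $p<2$. By Theorem~\ref{thm:JLZ}, $u\in L^p_2$ for all $p<2$. So $u\in L^q_1$ for all $q<\infty$.

\step3 By \eqref{eq:weakA}, $f=*F_A$ satisfies
\begin{equation}\label{eq:df}
df=-[A,f]\pm*\ip{\nabla_Au}{X_\bullet(u)}.
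\end{equation}
So $f\in L^p_1$ for $p<2$. Hence $dA$ and $d^*A$ lie in every $L^q$, and $A\in L^q_1$ by Theorem~\ref{thm:gauge}(c).

Suppose that $A,u\in L^q_k$ for some $k\geq1$ and all $q<\infty$. Then \eqref{eq:df} gives $f\in L^q_k$, and Theorem~\ref{thm:gauge}(c) gives $A\in L^q_{k+1}$. Since $u$ is continuous, we can write its equation in local coordinates on $F$, using Fermi coordinates along $K$ near $\partial\Sigma$. Each component of $u$ then has Laplacian in $L^q_{k-1}$ and satisfies a homogeneous Dirichlet or Neumann condition. Hence $u\in L^q_{k+1}$. By induction, $(A,u)$ is smooth.
\end{proof}

\begin{lem}\label{lem:nonhol}
If a minimizer has $\beta\equiv0$, then $\cX\geq|\Sigma|\min_KU$.
\end{lem}
\begin{proof}
By \eqref{eq:id}, a minimizer is a critical point of $\cX$. If $\beta\equiv0$, varying $A$ gives $\int\ip{h}{*D_A\alpha}=0$ for all smooth $\alpha$. So $h$ is parallel and vanishes on $\partial\Sigma$, that is, $h\equiv0$. Varying $u$ now gives $(\nabla U)(u)=0$. Thus $U\circ u$ is constant, and its value is taken on $K$.
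\end{proof}

\section{The main construction}\label{sec:main}

In this section we show that $m(\Lambda)\to0$ as $\Lambda\to\infty$.

\subsection{Holomorphic walls}
Let $S^1=\R/2\pi\Z$.

\begin{defn}
For $p,q\in F$ we write $p\sim q$ if, for every $\eps>0$, there is a Lipschitz map $w\colon[0,\eps]\times S^1\to F$ with
\[
w(0,\cdot)=p,\qquad w(\eps,\cdot)=q,\qquad\int|\partial_sw+J\partial_tw|^2\,ds\,dt<\eps .
\]
We call $w$ a \emph{wall} from $p$ to $q$, and the integral its \emph{error}.
\end{defn}

The error is conformally invariant. No bound is imposed on the energy of a wall.

\begin{lem}\label{lem:wall}
The relation $\sim$ is an equivalence relation with closed classes. Every $J$-holomorphic sphere lies in a single class. So does every gradient line of $\ip\mu\eta$, for every $\eta\in\g$.
\end{lem}
\begin{proof}
Walls can be concatenated, and they are reversed by the holomorphic map $(s,t)\mapsto(\eps-s,-t)$. If $p\sim q_j$ and $q_j\to q$, follow a wall from $p$ to $q_j$ by a geodesic from $q_j$ to $q$, independent of $t$. On a cylinder of fixed length, the error of this geodesic tends to zero. So $p\sim q$.

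Let $p\neq q$ lie on a $J$-holomorphic sphere $\varphi\colon\C\cup\{\infty\}\to F$. We may assume $\varphi(0)=p$ and $\varphi(\infty)=q$. For $N\in\mathbb N$ put
\[
w(s,t)=\varphi\big(r(s)\,e^{N(s-\eps/2+it)}\big),\qquad r(s)=\frac{\min(1,4s/\eps)}{\min(1,4(\eps-s)/\eps)} .
\]
This map is holomorphic for $\eps/4\leq s\leq3\eps/4$. Using the coordinate $\zeta$ near $0$ and $1/\zeta$ near $\infty$, we see that its error is at most $C_\eps e^{-N\eps/2}$. Hence $p\sim q$.

Suppose that $\exp(2\pi\eta)=1$, and let $\gamma$ solve $\gamma'=-\nabla\ip\mu\eta=-JX_\eta$. Then $(s,t)\mapsto\exp(t\eta)\gamma(s)$ is a $J$-holomorphic cylinder. Its energy is finite, because $\int|\gamma'|^2$ is at most the oscillation of $\ip\mu\eta$. By removal of singularities \cite[Thm.~4.1.2]{McS} it extends to a $J$-holomorphic sphere, and this sphere contains $\gamma$. The real multiples of such $\eta$ are dense in $\g$. The general case follows, since the flow depends continuously on $\eta$ and the classes are closed.
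\end{proof}

\begin{lem}\label{lem:level}
For every $y\in F$ and every $\xi\in\mu(F)$ there is $p\sim y$ such that $\mu(p)$ is conjugate to $\xi$.
\end{lem}
\begin{proof}
We use the shifting trick. Let $\mathcal O\subset\g$ be the adjoint orbit of $\xi$, with an invariant K\"ahler structure whose moment map is minus the inclusion. The diagonal action on $M=F\times\mathcal O$ has moment map $\Phi(p,\zeta)=\mu(p)-\zeta$, and $0\in\Phi(M)$. Put $H_\eta=\ip\Phi\eta$ and
\[
S=\{p:p\sim y\}\times\mathcal O .
\]
The gradient flow of $H_\eta$ is a product flow. By Lemma~\ref{lem:wall}, $S$ is compact, and it contains every gradient line of $H_\eta$ whose closure meets it.

Let $x$ minimize $|\Phi|^2$ on $S$, and put $\eta=\Phi(x)$. We must show that $\eta=0$, so suppose not. At $x$ we have $\nabla|\Phi|^2=2\nabla H_\eta$, and the gradient line of $H_\eta$ through $x$ lies in $S$. Hence $x$ is a critical point of both functions, and $X_\eta(x)=0$.

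Let $N\subset T_xM$ be the sum of the negative eigenspaces of $\Hess H_\eta$. Since $x$ is not a global minimum of $|\Phi|^2$, Theorem~\ref{thm:Kirwan} gives
\[
\dim N>\dim[\eta,\g].
\]
The linearization $R=-J\Hess H_\eta$ of $X_\eta$ at $x$ commutes with $J$, so it maps $N$ isomorphically onto $N$. By equivariance, $d\Phi(Re)=[\eta,d\Phi(e)]$ for $e\in T_xM$. Thus $d\Phi(N)\subset[\eta,\g]$, and there is a nonzero $e\in N$ with $d\Phi(e)=0$. For this vector,
\[
\Hess|\Phi|^2(e,e)=2\Hess H_\eta(e,e)<0 .
\]
By the stable manifold theorem, there is a submanifold through $x$, tangent to $N$, whose points flow to $x$ under $\nabla H_\eta$. It lies in $S$, and $|\Phi|^2$ takes smaller values on it than at $x$. This is a contradiction.
\end{proof}

\subsection{Pairs of small excess}
We would like to take $u\equiv p$ and $*F_A=-\mu(p)$ on most of $\Sigma$. If the curvature acts nontrivially at $p$, such a section cannot be parallel. We therefore do this on many small discs, each in its own gauge, and separate the discs by walls.

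\begin{prop}\label{prop:small}
If $y\in K$ and $p\sim y$, then $\inf_\sC\cX\leq|\Sigma|\,U(p)$.
\end{prop}
\begin{proof}
Put $\xi=\mu(p)$. Let $q$ be a limit point at infinity of the gradient line of $\ip\mu\xi$ through $y$. Then $X_\xi(q)=0$, and $y\sim q\sim p$ by Lemma~\ref{lem:wall}. Since $\partial\Sigma\neq\emptyset$, there is a smooth real $1$-form $a$ with $da=-d\mathrm{vol}$. Set $A=a\xi$, so that $*F_A=-\xi$. Below, $C$ does not depend on $\eps$.

Fix $\eps\in(0,1)$. By Vitali's covering theorem there are finitely many disjoint closed discs $B_j$ in conformal charts of the interior, which cover all of $\Sigma$ except for a set of area less than $\eps$. We take them so small that $|a-d\theta_j|\leq\eps$ on $B_j$ for a linear function $\theta_j$.

Choose a thin annulus in each $B_j$ along $\partial B_j$, and a thin conformal collar of $\partial\Sigma$ disjoint from the discs. Place a wall from $q$ (outside) to $p$ (inside) on each annulus, and a wall from $y$ to $q$ on each component of the collar. We may assume that the total area and the total error of the walls are less than $\eps$. Let $w_j\colon B_j\to F$ be the $j$-th wall, extended by $p$. Define $u$ to be the chosen wall on the collar, and
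\[
u=\exp(-\theta_j\xi)\,w_j\ \text{ on }B_j,\qquad u=q\ \text{ elsewhere}.
\]
Since $\exp(\R\xi)$ fixes $q$, the map $u$ is Lipschitz. It equals $y$ on $\partial\Sigma$.

Outside the discs and the collar, $\nabla_Au=0$. On $B_j$,
\[
\nabla_Au=\exp(-\theta_j\xi)_*\big(dw_j+(a-d\theta_j)X_\xi(w_j)\big).
\]
On the collar, $|\nabla_Au-du|\leq C$. As $G$ preserves $J$ and the metric, it follows that $\int|\beta|^2\leq C\eps$. Outside a set of area $2\eps$ we have $u\in\exp(\R\xi)p$, so that $h=0$ and $U(u)=U(p)$. On the exceptional set, $h$ and $U$ are bounded by $C$. Hence $\cX(A,u)\leq|\Sigma|U(p)+C\eps$.
\end{proof}

\subsection{Existence of infinitely many fields}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Fix $y\in K$. There is $p\sim y$ with $U(p)=0$. If $V=v\circ\mu$, this follows from Lemma~\ref{lem:level}, because $U$ depends only on the conjugacy class of $\mu$. If $F$ is rationally connected, it follows from Lemma~\ref{lem:wall}, because any two points lie on a rational curve. By Proposition~\ref{prop:small}, $m(\Lambda)\to0$ as $\Lambda\to\infty$.

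On the other hand, $m(\Lambda)>0$ for every $\Lambda$. Indeed, $m(\Lambda)$ is attained by a smooth pair, and $U(u)>0$ near $\partial\Sigma$ by \eqref{eq:crit}.

Let $\Lambda_k\to\infty$, and let $(A_k,u_k)$ be the minimizers given by Proposition~\ref{prop:min}. Their excess tends to zero, which is the stated convergence. Their energy tends to infinity, since otherwise $m(\Lambda)=0$ for some $\Lambda$. By \eqref{eq:id}, $Q(u_k)\to\infty$. By Lemma~\ref{lem:nonhol}, only finitely many of them are holomorphic, and we discard these.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Write $\hat\mu=\mu+\tau$, where $\tau=\hat\mu|_K$ is central. Then
\[
W=(\lambda-1)|\mu|^2+2\lambda\ip\mu\tau+\lambda|\tau|^2
\]
is constant on $K$. If $\lambda\tau=0$ and $\lambda<1$, then \eqref{eq:crit} holds because $\mu\not\equiv0$.

In the remaining case $\lambda\tau\neq0$, we have $\nabla W=2\lambda JX_\tau$ along $K$. Suppose that $X_\tau$ vanished on $K$. Its linearization at $y\in K$ would be complex linear and zero on $T_yK$, hence zero on $T_yF=T_yK\oplus JT_yK$. A Killing field with vanishing $1$-jet is zero, which contradicts effectiveness. So $\nabla W\neq0$ somewhere on $K$, and \eqref{eq:crit} holds.
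\end{proof}

\section{Attaching bubbles}\label{sec:bubble}

Let $(A,u)$ be a smooth pair and $x_0\in\Sigma$. Put $\mathbb H=\C$ if $x_0$ is an interior point, and $\mathbb H=\{\operatorname{Im}z\geq0\}$ if $x_0\in\partial\Sigma$. Choose a conformal coordinate $z=x^1+ix^2\in\mathbb H$ centred at $x_0$, with $\partial_1,\partial_2$ orthonormal at $x_0$. A \emph{bubble} at $x_0$ is a smooth $J$-holomorphic map $w\colon\mathbb H\cup\{\infty\}\to F$ with $w(0)=u(x_0)$, and with $w(\R)\subset K$ in the boundary case.

\begin{lem}\label{lem:glue}
For every bubble $w$ and every $\eps>0$ there is a smooth $u'$ with $u'(\partial\Sigma)\subset K$ and
\[
Q(u')=Q(u)+\area(w),\qquad\cL(A,u')<\cL(A,u)+2\area(w)+\eps .
\]
If $c:=\ip{\beta(x_0)}{\partial_1w(0)}<0$, this also holds with $\eps=0$.
\end{lem}
\begin{proof}
After a gauge transformation which is the identity at $x_0$, we may assume $A(x_0)=0$. Use coordinates on $F$ centred at $u(x_0)$ in which the metric is Euclidean at the origin and, in the boundary case, $K$ is a linear subspace. Fix $T>2$ and a smooth function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For small $\delta>0$ put $w_\delta(z)=w(-\delta^2/z)$, write $z=\delta e^{s+i\theta}$, and define
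\[
u'=\begin{cases}
w_\delta,&s\leq-T,\\
\chi(T+s)\,u+\chi(T-s)\,w_\delta,&|s|\leq T,\\
u,&s\geq T.
\end{cases}
\]
This map is smooth and sends $\partial\Sigma$ to $K$. In our chart $\omega$ has a primitive which vanishes on $K$, so Stokes' theorem gives the formula for $Q(u')$.

As $\delta\to0$ we have $\delta^{-1}u\to e^sb_+(\theta)$ and $\delta^{-1}w_\delta\to e^{-s}b_-(\theta)$ in $C^1(\{|s|\leq T\})$, where
\[
b_+=\cos\theta\,\partial_1u(0)+\sin\theta\,\partial_2u(0),\qquad b_-=-\cos\theta\,\partial_1w(0)+\sin\theta\,J\partial_1w(0).
\]
The angle runs over $[0,2\kappa]$, with $\kappa=\pi$ in the interior and $\kappa=\pi/2$ at the boundary. In $L^2(d\theta)$ we have $\|b_\pm'\|=\|b_\pm\|$ and $(b_+,b_-)=(b_+',b_-')=-\kappa c$. The functions $f_\pm=\chi(T\pm s)e^{\pm s}$ satisfy
\[
\int_{-T}^T\big(f_\pm'^2+f_\pm^2\big)\,ds=e^{2T}+O(e^{-2T}),\qquad\int_{-T}^T\big(f_+'f_-'+f_+f_-\big)\,ds=-2 .
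\]
Therefore
\[
\delta^{-2}\int_{|s|\leq T}|du'|^2=e^{2T}\big(\|b_+\|^2+\|b_-\|^2\big)+4\kappa c+O(e^{-2T})+o(1),
\]
where $o(1)\to0$ as $\delta\to0$ with $T$ fixed. The energy of $u$ on $\{s\leq T\}$ is $\delta^2e^{2T}\|b_+\|^2+o(\delta^2)$. The energy of $w_\delta$ on $\{s\geq-T\}$ is $\delta^2e^{2T}\|b_-\|^2+o(\delta^2)$, and its total energy is $2\area(w)$.

The other terms of $\cL$ change only on $B=\{|z|\leq\delta e^T\}$. There $|A|=O(\delta)$, and $\int_B(|du|+|du'|)=O(\delta^2|\log\delta|)$ because $|dw_\delta|\leq C\delta^2/(\delta^4+|z|^2)$. So the terms containing $A$ change by $o(\delta^2)$. The same is true of $\int V(u)$, since $u'(\delta\zeta)\to u(x_0)$ for every $\zeta\neq0$. Altogether,
\[
\cL(A,u')=\cL(A,u)+2\area(w)+\delta^2\big(4\kappa c+O(e^{-2T})+o(1)\big).
\]
Choose first $T$ large and then $\delta$ small.
\end{proof}

We consider two conditions, each involving a constant $a>0$.
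\begin{enumerate}
\item[(S)] For every $y\in F$ and $0\neq b\in T_yF$, there is a $J$-holomorphic sphere $w$ of area at most $a$ with $w(0)=y$ and $\ip{b}{\partial_1w(0)}<0$.
\item[(D)] $K$ is Lagrangian and $V$ is constant on $K$. For every $y\in K$ and $0\neq b\in T_yK$, there is a $J$-holomorphic disc $w$ with boundary in $K$ and area at most $a$, parametrized by the upper half-plane, with $w(0)=y$ and $\ip{b}{\partial_1w(0)}<0$. Moreover, $\Sigma$ carries a conformal vector field $Y$ with $\int_\Sigma\dv Y\neq0$.
\end{enumerate}
The field $Y=x^1\partial_1+x^2\partial_2$ satisfies the last requirement on the unit disc with any conformal metric, and on any Euclidean plane domain.

\begin{prop}\label{prop:gaps}
Assume the hypotheses of Theorem~\ref{thm:A}, and either \textup{(S)} or \textup{(D)}. Then the minimizers can be chosen with strictly increasing charges $Q_k$ such that $\limsup(Q_{k+1}-Q_k)\leq a$. If all smooth maps have charge in $a\Z$, then $da$ is the charge of a minimizer for all but finitely many $d\in\Z$.
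\end{prop}
\begin{proof}
\step1 We claim that every minimizer of sufficiently small excess admits a bubble of area at most $a$ with $c<0$. Under (S) this follows from Lemma~\ref{lem:nonhol}.

Assume (D). On $\partial\Sigma$ we have $\nabla_1u\in TK$ and $\nabla_2u\perp TK$, so $\beta\in TK$. It is therefore enough to exclude $\beta|_{\partial\Sigma}\equiv0$. By \eqref{eq:EL}, the stress tensor
\[
\mathcal T_{ij}=2\ip{\nabla_iu}{\nabla_ju}-|\nabla_Au|^2g_{ij}+\big(|F_A|^2-V(u)\big)g_{ij}
\]
is divergence free, where $g$ is the metric of $\Sigma$. Let $V_K$ be the value of $V$ on $K$. If $\beta=0$ on $\partial\Sigma$, then $\mathcal T=-V_Kg$ there, by \eqref{eq:N}. Integrating $\dv(\mathcal T(Y,\cdot))$ gives
\[
0=\int_\Sigma\big(|F_A|^2-V(u)+V_K\big)\dv Y=\int_\Sigma\big(V_K-W_{\min}-U(u)+\ip{h}{h-2\mu(u)}\big)\dv Y .
\]
Hence $(V_K-W_{\min})\,|\int\dv Y|\leq C(\cX+\cX^{1/2})$. Since $V=W$ on $K$, the left side is positive by \eqref{eq:crit}. This is impossible for small $\cX$, and the claim follows.

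\step2 Choose $\Lambda_0$ so that Step~1 applies whenever $\cX\leq m(\Lambda_0)$. Given $\Lambda_k$, take a minimizer attaining $m(\Lambda_k)$. Let $\cL_k$ be its energy and $Q_k$ its charge, and put $\Lambda_{k+1}=\cL_k+2a$. By Step~1, Lemma~\ref{lem:glue} and \eqref{eq:id}, there is a pair of energy less than $\Lambda_{k+1}$ and excess less than $m(\Lambda_k)$. So $m(\Lambda_{k+1})<m(\Lambda_k)$, and consequently
\[
\cL_k\leq\Lambda_k<\cL_{k+1}\leq\cL_k+2a .
\]
In particular $\cL_{k+2}>\cL_k+2a$. Thus $\cL_k\to\infty$ and $m(\Lambda_k)\to0$. By \eqref{eq:id},
\[
0<2(Q_{k+1}-Q_k)\leq2a+m(\Lambda_k).
\]
If all charges lie in $a\Z$, then $Q_{k+1}=Q_k+a$ for large $k$. For negative charges, replace $(\omega,J,\mu)$ by $(-\omega,-J,-\mu)$. This preserves $\cL$, $W$ and all the hypotheses, and changes the sign of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(a) Through each point of $F$ there is a rational curve $w$ with $w^*TF$ ample \cite[Thm.~IV.3.9]{Kollar}. Then $H^1(w^*TF\otimes\mathcal O(-2))=0$, so the $1$-jets at $0$ of the small deformations of $w$ fill an open subset of $TF$. Hence, at every nearby point, the tangent vectors of curves of the same area span the tangent space. We can reverse a tangent vector by $z\mapsto-z$. By compactness, (S) holds for some $a$, and Proposition~\ref{prop:gaps} applies.

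(b) The space $F$ is simply connected, and $\pi_2(F)\cong\Z$ is generated by a line, of area $a$ say. So the homotopy classes are classified by the charge, which lies in $a\Z$. The tangent vectors of the lines through a point span an isotropy invariant subspace, which by irreducibility is the whole tangent space. Thus (S) holds, and Proposition~\ref{prop:gaps} gives the first assertion.

Now let $W(y)=W_{\min}$. The pair $(0,y)$ has zero excess, so it is a minimizer. Let $d>0$, and attach to it a $d$-fold cover of a line through $y$. By Lemma~\ref{lem:glue}, the infimum of $\cX$ in charge $da$ is zero. So a minimizer of this charge would have $\beta\equiv0$.

Extend its section $u$ by the constant $y$ to a slightly larger surface. Since $G$ fixes $y$, in holomorphic coordinates centred at $y$ we have $|\bar\partial u|\leq C|u|$ wherever $u$ is close to $y$. By the Carleman similarity principle \cite[\S2.3]{McS}, the interior of $u^{-1}(y)$ is closed. It is nonempty, so $u\equiv y$, a contradiction. The case $d<0$ follows by changing the signs of $\omega$, $J$ and $\mu$.

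(c) Let $a$ be half the area of a line. The complexification of a real line is cut by $\mathbb{RP}^n$ into two discs of area $a$, which induce opposite orientations on it. Hence (D) holds. By the exact sequence
\[
\pi_2(\mathbb{CP}^n)\to\pi_2(\mathbb{CP}^n,\mathbb{RP}^n)\to\pi_1(\mathbb{RP}^n)=\Z_2,
\]
each relative class is a multiple of a line, or such a multiple plus a half-line. So the charge lies in $a\Z$ and determines the class. Apply Proposition~\ref{prop:gaps}.
\end{proof}

\section{Concentration at the boundary}\label{sec:asym}

In the setting of Theorem~\ref{thm:D}, use the stereographic coordinate $\zeta$ on $S^2$. Then
\[
X=i\zeta,\qquad\mu=\frac{1-|\zeta|^2}{1+|\zeta|^2},\qquad K=\{|\zeta|=1\},\qquad U=(1-\lambda)(1-\mu^2).
\]
All charges lie in $2\pi\Z$. By Proposition~\ref{prop:gaps}, $I(d)$ is attained for at least one of any two consecutive large $d$, and for every large $d$ if $\Sigma$ is a disc or a Euclidean plane domain. By \eqref{eq:id}, the expansion of $I(d)$ is equivalent to
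\begin{equation}\label{eq:asym}
d\cdot\inf_{Q=2\pi d}\cX\to\frac{(1-\lambda)L^2}{2\pi}.
\end{equation}
Let $\rho$ be the distance to $\partial\Sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
\step1 We prove the upper bound. Let $\Gamma_j$ be the components of $\partial\Sigma$ and $L_j$ their lengths, and fix $\eps>0$. Near $\Gamma_j$ there is a holomorphic embedding $c_j$ into the closed unit disc, which maps $\Gamma_j$ onto the unit circle and satisfies
\[
|dc_j|\geq\frac{2\pi}{(1+\eps)L_j}\quad\text{on }\Gamma_j,
\]
where $|dc_j|$ is the conformal factor. To find it, identify a collar conformally with an annulus, approximate the normalized arclength map in $C^1$ by an analytic diffeomorphism of the circle, and extend the latter holomorphically.

Choose integers $d_j=dL_j/L+O(1)$ with sum $d$. Let $\varphi=\chi c_j^{d_j}$ near $\Gamma_j$ and $\varphi=0$ elsewhere, where $\chi$ is a fixed cutoff function equal to $1$ near $\partial\Sigma$. Solve
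\[
\dv\nabla\psi=-\mu(\varphi)\ \text{ in }\Sigma,\qquad\psi=0\ \text{ on }\partial\Sigma .
\]
Then $|\psi|\leq C\rho$, uniformly in $d$. Put $A=*d\psi$ and $u=e^\psi\varphi$. This pair is admissible and has charge $2\pi d$.

We have $\beta=e^\psi(\partial_1+i\partial_2)\varphi$, which is exponentially small in $d$. Next, $h=\mu(e^\psi\varphi)-\mu(\varphi)=O(\rho e^{-d\rho/C})$, so $\int|h|^2=O(d^{-3})$. Finally $1-\mu^2=\cosh^{-2}(\log|\zeta|)$, and near $\Gamma_j$
\[
\log|u|=-d_j|dc_j|\rho+O(d\rho^2+\rho),
\]
with $|dc_j|$ evaluated at the nearest boundary point. Substituting $\rho=t/d$ and using dominated convergence, we get
\[
\lim_{d\to\infty}d\int_\Sigma U(u)=(1-\lambda)\sum_j\int_{\Gamma_j}\frac{L}{L_j|dc_j|}\leq(1+\eps)\frac{(1-\lambda)L^2}{2\pi}.
\]

\step2 The lower bound is an argument of Modica--Mortola type. Consider smooth pairs of charge $2\pi d$ with $\cX\leq C/d$, and the measures
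\[
\sigma_d=\frac{|\nabla_Au|^2}{4\pi d}\,d\mathrm{vol},\qquad\tau_d=\frac{2\pi d}{L^2}\big(1-\mu(u)^2\big)\,d\mathrm{vol}.
\]
Since $\|F_A\|_{L^2}$ is bounded, \eqref{eq:id} gives $\sigma_d(\Sigma)\to1$. Also $\tau_d(\Sigma)$ is bounded.

For a finite union of arcs $\Gamma\subset\partial\Sigma$, let $R_\Gamma$ be the part of $\{\rho\leq d^{-1/2}\}$ lying over $\Gamma$. As $\int_\Sigma(1-\mu^2)\leq C/d$, there is a level curve of $\rho$ in this layer on which $\int(1-|\mu(u)|)\to0$. Since $\mu(u)=0$ on $\partial\Sigma$ and $|\nabla\mu|^2=1-\mu^2$,
\[
|\Gamma|-o(1)\leq\int_{R_\Gamma}|\partial_\rho\mu(u)|\leq\Big(\int_{R_\Gamma}1-\mu(u)^2\Big)^{1/2}\Big(\int_{R_\Gamma}|\nabla_Au(\partial_\rho)|^2\Big)^{1/2}.
\]
In any oriented orthonormal frame, $\big||\nabla_1u|-|\nabla_2u|\big|\leq|\beta|$. Moreover $\|\beta\|_{L^2}\|\nabla_Au\|_{L^2}$ is bounded. So the last integral equals $\frac12\int_{R_\Gamma}|\nabla_Au|^2+O(1)$, and we obtain
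\begin{equation}\label{eq:CS}
\frac{|\Gamma|}{L}\leq\sqrt{\sigma_d(R_\Gamma)\,\tau_d(R_\Gamma)}+o(1).
\end{equation}
With $\Gamma=\partial\Sigma$ this gives $\liminf\tau_d(\Sigma)\geq1$. Since $d\,\cX\geq(1-\lambda)L^2\tau_d(\Sigma)/2\pi$, we have proved \eqref{eq:asym}.

\step3 For minimizers, \eqref{eq:asym} gives $\tau_d(\Sigma)\to1$. Add the inequalities \eqref{eq:CS} for $\Gamma$ and for its complement. The left sides add up to $1$. By the Cauchy--Schwarz inequality, the right sides add up to at most $1+o(1)$. So equality holds in the limit at each step. This forces $\sigma_d(R_\Gamma)-\tau_d(R_\Gamma)\to0$, and then $\sigma_d(R_\Gamma)\to|\Gamma|/L$. As $\Gamma$ is arbitrary and $\sigma_d(\Sigma)\to1$, the measures $\sigma_d$ converge to normalized arclength.
\end{proof}

\appendix
\section{Some known results}\label{sec:known}

The first theorem collects Uhlenbeck's weak compactness theorem, a consequence of the local slice theorem, and regularity for $d+d^*$, in the form needed on a compact surface with boundary.

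\begin{thm}[{\cite[Chs.~5, 7, 8]{Wehrheim}}]\label{thm:gauge}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item A sequence of $L^2_1$ connections with bounded $\|F_A\|_{L^2}$ has a subsequence which converges weakly in $L^2_1$ after $L^2_2$ gauge transformations.
\item Every $L^2_1$ connection is $L^2_2$ gauge equivalent to a connection $A$ with $D_B^*(A-B)=0$ in $\Sigma$ and $(A-B)(\nu)=0$ on $\partial\Sigma$, for some smooth connection $B$.
\item Let $k\geq0$ and $2\leq q<\infty$. If an $L^2_1$ form $A$ of degree one has $A(\nu)=0$ and $dA,d^*A\in L^q_k$, then $A\in L^q_{k+1}$.
\end{enumerate}
\end{thm}

For (b), apply the local slice theorem at the given connection to a nearby smooth connection $B$. The relative Coulomb condition is gauge invariant, and symmetric in the two connections.

\begin{thm}[{Jost--Liu--Zhu \cite[Thm.~3.5]{JLZ}}]\label{thm:JLZ}
Let $1<p<2$ and $f\in L^p(\Sigma,\R^l)$. Let $u\in L^2_1(\Sigma,F)$ map $\partial\Sigma$ to $K$. Suppose that
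\[
\int_\Sigma\ip{du}{d\psi}+\ip f\psi=0
\]
for all $\psi\in L^2_1\cap L^\infty$ with $\psi\in T_uF$ a.e. in $\Sigma$ and $\psi\in T_uK$ a.e. on $\partial\Sigma$. Then $u\in L^p_2(\Sigma)$.
\end{thm}

\begin{thm}[{Kirwan \cite[\S\S4--5]{Kirwan}, \cite{Kirwan3}}]\label{thm:Kirwan}
Let $M$ be a closed connected Hamiltonian $G$-manifold with moment map $\Phi$. Let $x$ be a critical point of $|\Phi|^2$ which is not a global minimum, and put $\eta=\Phi(x)$. Then the Morse index of $\ip\Phi\eta$ at $x$ is strictly greater than $\dim[\eta,\g]$.
\end{thm}

The difference of these two numbers is the codimension of the Morse stratum of $|\Phi|^2$ through $x$. All strata have even codimension. Since $M$ is connected, the stratum of the minimum is the only open one.

\end{document}
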